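\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\vec{s}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ab}{\mathrm{ab}}
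\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The algebraic functional equation and its sign for signed Selmer groups over arbitrary multiple $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
Ahmed and Lim proved an algebraic functional equation for mixed signed Selmer groups over certain $\Zp^d$-extensions, assuming cotorsion and a condition on local degrees. We remove both assumptions and determine the sign of the equation. We also show that cotorsion alone implies the functional equation, for every abelian variety, every prime $p$ and every $\Zp^d$-extension. An example shows that the equation can fail for a Selmer group which is not cotorsion if one supersingular prime is left without a sign.
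\end{abstract}

\section{Introduction}

Let $p$ be a prime, $F$ a number field and $F_\infty$ a $\Zp^d$-extension of $F$ with Galois group $\Ga$, where $d\ge1$. Let $\iota$ be the involution of $\La=\Zp[[\Ga]]$ which inverts the elements of $\Ga$. The $p$-adic $L$-function of an elliptic curve $E/F$ should be invariant under $\iota$ up to a unit. Through the main conjecture, this suggests a pseudo-isomorphism $X\sim X^\iota$ for the appropriate dual Selmer group $X$, known as the algebraic functional equation. In the ordinary case its study begins with Greenberg \cite{G89}. It was continued over multiple $\Zp$-extensions by Nekov\'a\v{r} \cite{Nek}, Mazur--Rubin \cite{MR}, Lai--Longhi--Tan--Trihan \cite{LLTT} and Hao--Lim \cite{HL}.

At supersingular primes one works with the signed Selmer groups of Kobayashi \cite{Kob} and their generalizations \cite{IP,Kim14,KO}. For their functional equation over the cyclotomic extension $F^\cyc$, see \cite{Kim08,AL1,LP}. Ahmed and Lim \cite{AL} treated $\Zp^d$-extensions. They proved $X\sim X^\iota$ when $p$ is odd, $X$ is a torsion module, and the following conditions hold.
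\begin{itemize}
\item[(S1)] $E$ has good reduction above $p$, and some prime above $p$ is supersingular.
\item[(S2)] $E$ is defined over a subfield of $F$ whose completions at the supersingular primes are $\Qp$. At these primes $a_p=0$ and $F$ is unramified.
\item[(S3)] $F^\cyc\subseteq F_\infty$, and the supersingular primes are unramified in $F_\infty/F^\cyc$.
\item[(S4)] $4\nmid[F_v:\Qp]$ whenever the sign at $v$ is $+$.
\end{itemize}
Dion \cite{Di} later considered the $\Zp^2$-extension of an imaginary quadratic field in which $p$ splits. His results concern Selmer groups defined by Coleman maps: the chromatic groups of elliptic curves, and cotorsion multi-signed groups of abelian varieties with block anti-diagonal Frobenius.

We improve the theorem of Ahmed and Lim in three ways.
\begin{enumerate}
\item \emph{The torsion hypothesis and} (S4) \emph{are unnecessary.} The torsion submodule of $X$ satisfies $X_\tor\sim X_\tor^\iota$ under (S1)--(S3). In place of the ramification conditions in (S2) and (S3), it is enough that the completions of $F_\infty$ at the supersingular primes be abelian over $\Qp$.
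\item \emph{If $X$ is torsion, no other hypothesis is needed.} This holds for every abelian variety, with any reduction, for every $p$ and every $F_\infty$.
\item \emph{The sign is the expected one.} If (S1)--(S3) hold, $p$ is odd and $X$ is torsion, then $X$ has a characteristic element $f$ with $f^\iota=(-1)^rf$, where $r$ is the corank of $\Sel_{p^\infty}(E/F)$.
\end{enumerate}
The proof in \cite{AL} needs local conditions which are exactly self-dual at every finite layer. We use only two properties of the signed conditions: they are isotropic, and they are saturated away from the $\iota$-stable primes of $\La$. Both hold in complete generality, and what remains is a count of ranks. The idea of discarding $\iota$-stable primes comes from \cite{LLTT}, the global duality is Nekov\'a\v{r}'s, and the use of a skew-Hermitian matrix to find a sign is taken from \cite{MR}.

Section \ref{local} contains the local theory. The Selmer groups are defined and the main theorems stated in Section \ref{Selmer}, and the proofs occupy Section \ref{proofs}. Section \ref{example} shows that our general theorem becomes false if all its hypotheses are dropped.

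\section{Abelian varieties over local fields}\label{local}

In this section $K$ is a non-archimedean local field of characteristic zero, $A/K$ is an abelian variety of dimension $g$, and $G_K\to\Ga$ is a continuous homomorphism. Let $\Ga_K$ be its image, $I$ the image of inertia, and $K_\infty/K$ the extension with group $\Ga_K$. Characters have finite order and take values in $\overline{\Q}_p$. For a character $\chi$ of $\Ga$ or $\Ga_K$, write $|\chi(I)|=p^{j(\chi)}$.

\begin{defn}
Let $\Xi^+$ be the set of $\chi$ with $j(\chi)$ even, $\Xi^-$ the set with $j(\chi)$ odd or zero, and $\Xi^0$ the set of all $\chi$. Let $s\in\{+,-,0\}$, and let $K'/K$ be a finite subextension of $K_\infty$. Then $A^s(K')$ is the group of elements of the $p$-adic completion of $A(K')$ whose $\chi$-component, after tensoring with $\overline{\Q}_p$, vanishes for every $\chi\notin\Xi^s$.
\end{defn}

Under (S1)--(S3) the formal group has no torsion over $K_\infty$. Kobayashi's condition that $\mathrm{tr}_{n/l+1}P$ be defined over the $l$th cyclotomic layer then says exactly that the components of $P$ with $j(\chi)=l+1$ vanish. So we recover the norm groups used in \cite{AL}.

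Let $T$ be the $p$-adic Tate module of the dual variety $A^t$, and put $V=T\ot\Qp$ and $\T=T\ot\La$. Here $G_K$ acts on $\La$ through the inverse of $G_K\to\Ga$. By Shapiro's lemma,
\[ H:=H^1(K,\T)=\La\ot_{\Zp[[\Ga_K]]}H^1_\Iw(K_\infty,T). \]
A polarization of $A^t$ gives a skew-Hermitian pairing $\T\times\T\to\La(1)$, perfect after inverting $p$. Cup product then gives a Hermitian form $\langle\ ,\ \rangle:H\times H\to\La$. Put $m=g[K:\Qp]$ if $K$ is $p$-adic, and $m=0$ otherwise. We have $H^0(K,V)=H^2(K,V)=0$. Hence $H^0(K,\T)=0$, and after localizing at the augmentation ideal, $H^2(K,\T)$ vanishes and $H$ becomes free of rank $2m$, with fibre $H^1(K,V)$ and with unimodular form.

An element $z\in H$ has a specialization $z(\chi)\in H^1(K,V\ot\chi^{-1})$ at each character $\chi$ of $\Ga$. This space is the $\chi$-part of $H^1(K',V)\ot\overline{\Q}_p$ for large $K'$. Let $H^1_f(\chi)$ be the $\chi$-part of the Kummer image, and set
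\[ L^s=\{z\in H: z(\chi)\in H^1_f(\chi)\text{ for all }\chi\in\Xi^s\}. \]
By Tate duality, $H^1_f(\chi)$ and $H^1_f(\chi^{-1})$ are exact annihilators. So if $\Ga=\Ga_K$, then $L^s$ is the exact annihilator of $\varinjlim A^s(K')\ot\Qp/\Zp$. In general it is induced from this annihilator.

\begin{lemma}\label{soft}
$(a)$ $L^s$ is isotropic, and so has rank at most $m$.

$(b)$ Every associated prime of $H/L^s$ is stable under $\iota$.
\end{lemma}

\begin{proof}
(a) For $z,z'\in L^s$ and $\chi\in\Xi^s$, the value $\chi(\langle z,z'\rangle)$ is the Tate pairing of $z(\chi)$ with $z'(\chi^{-1})$, which is zero. It remains to see that an element $a\in\La$ vanishing on $\Xi^s$ vanishes at all characters. We may assume $I\ne1$. Choose a basis $\ga_1,\dots,\ga_d$ of $\Ga$ such that $I$ is generated by powers of the $\ga_i$, the power of $\ga_1$ being nontrivial. If $\chi(\ga_2),\dots,\chi(\ga_d)$ are fixed, infinitely many values of $\chi(\ga_1)$ give $\chi\in\Xi^s$. Now apply the Weierstrass preparation theorem.

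(b) The annihilator of $z$ modulo $L^s$ is the intersection of the ideals $\ker(\chi:\La\to\overline{\Q}_p)$ over those $\chi\in\Xi^s$ with $z(\chi)\notin H^1_f(\chi)$. Each is $\iota$-stable, since $\chi^{-1}$ is conjugate to $\chi$ over $\Qp$.
\end{proof}

We call $s$ \emph{balanced} if $L^s$ has rank $m$. At supersingular primes we shall verify this with Coleman maps.

\begin{defn}
An abelian variety over $\Qp$ is of \emph{Kobayashi type} if it has good reduction and its formal group has, in suitable coordinates, the logarithm
\[ \sum_{j\ge0}W^jX^{p^{2j}},\qquad W=-B/p,\quad B\in\mathrm{GL}_g(\Zp). \]
Here $X$ is a column vector, and its powers are taken coordinatewise.
\end{defn}

By Honda's theory \cite{Hon}, an elliptic curve with good reduction is of Kobayashi type exactly when $a_p=0$, and then $B=1$. In $\Gal(\Qp^\ab/\Qp)$, let $\si$ be the Frobenius element fixing $\mu_{p^\infty}$, and let $\ga$ generate the subgroup $1+2p\Zp$ of the inertia group $\Zp^\times$. The next construction adapts that of \cite[\S8]{Kob}; compare \cite{Kim14,KO,Kat}.

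\begin{proposition}\label{Coleman}
Let $A/\Qp$ be of Kobayashi type, let $K_\infty/\Qp$ be an abelian extension with group $G$, and let $\delta\in\Z/2\Z$. There is a $\Zp[[G]]$-linear map
\[ \Col^\delta:H^1_\Iw(K_\infty,T)\lra\Zp[[G]]^g \]
such that, for each character $\chi$ of $G$, the vector $\chi(\Col^\delta z)$ is a linear function of $z(\chi)\in H^1(\Qp,V\ot\chi^{-1})$. The kernel of this function is $H^1_f(\chi)$ in each of the following cases:
\begin{itemize}
\item[$(a)$] $\chi(\ga)\ne1$, and $\chi$ has conductor $p^c$ with $c\equiv\delta \pmod 2$;
\item[$(b)$] $g=1$, $\chi$ is unramified and $\chi(\si)^2\ne-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Over the completed maximal unramified extension we can arrange $B=1$, by Lang's theorem. The formal group is then the $g$th power of a one-dimensional group of height two. So a nonzero point of $A[p]$ generates a field whose ramification index is divisible by $p^2-1$, and $A(\Qp^\ab)[p]=0$. By inflation--restriction and duality, $H^1_\Iw(K_\infty,T)$ is the module of $\Gal(\Qp^\ab/K_\infty)$-coinvariants of $H^1_\Iw(\Qp^\ab,T)$. We may therefore take $K_\infty=\Qp^\ab$.

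For each finite unramified $k/\Qp$ choose a generator $b$ of a normal integral basis, compatibly with traces. This is possible by compactness. Put $k_n=k(\mu_{p^n})$, and let $\zeta_n$ be compatible primitive $p^n$th roots of unity, with $\zeta_n=1$ for $n\le0$. Consider the matrix of power series in one variable
\[ \lambda_b(Y)=\sum_{j\ge0}W^j\si^{2j}(b)\big((1+Y)^{p^{2j}}-1\big). \]
Since $(1+Y)^{p^{2j+2}}\equiv(1+Y^{p^2})^{p^{2j}} \pmod{p^{2j+1}}$, the series $\lambda_b(Y)-W\lambda_b^{\si^2}(Y^{p^2})$ is integral. By the functional equation lemma \cite[\S10.2]{Haz}, each column of $\lambda_b$ is the logarithm of a point of the formal group with coordinates in $Y\mathcal{O}_k[[Y]]$. Moreover the logarithm maps $(p\mathcal{O}_k)^g$ onto itself. It follows that for $n\ge0$ the columns of
\[ \ell_n=\sum_{j\ge0}W^j\si^{2j-n}(b)(\zeta_{n-2j}-1)-\sum_{j<0}W^j\si^{2j-n}(b) \]
are the logarithms of a row $d_n$ of $g$ points defined over $k_n$. For all $n\in\Z$ we have
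\begin{equation}\label{rec}
\ell_n=\si^{-n}(b)\zeta_n+\ell_{n-2}W.
\end{equation}
In particular $\mathrm{tr}_{k_{n+2}/k_n}d_{n+2}=-p\,d_nB$ for $n\ge1$.

Suppose that $\chi(\ga)\ne1$ and that $\chi$ has conductor $p^c$ and factors through $k_n$. The $\chi$-component of $\si^i(b)\zeta_j$ is nonzero exactly when $j=c$. So the $\chi$-component of $\ell_n$ is a nonsingular matrix if $c\equiv n\pmod 2$, and is zero otherwise. Suppose instead that $g=1$ and $\chi$ is unramified. Then the $\chi$-component of $\ell_n$ is a nonzero multiple of that of $\ell_0$ or $\ell_1$. From \eqref{rec} and $\ell_{-i}=\si^i\ell_0$ $(i\ge0)$ we get, as in \cite{KO},
\[ (1+\si^2/p)\ell_0=b,\qquad \mathrm{tr}_{k_1/k}\,\ell_1=-(\si+\si^{-1})\ell_0. \]
So this component is nonzero if $\chi(\si)^2\ne-1$.

For $n\ge2$ with $n\equiv\delta$, use the Tate pairing over $k_n$ to define
\[ P_n(z)=\sum_{\tau\in\Gal(k_n/\Qp)}(z,\tau d_n)\,\tau\ \in\big(\Zp[\Delta][\ga]/(\omega_n)\big)^g. \]
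Here $\Delta=\Gal(k/\Qp)\times(\Zp^\times)_\tor$, and $\omega_n=\ga^{e_n}-1$, where $e_n$ is the order of $\ga$ on $k_n$. Up to a nonzero scalar, $\chi(P_n(z))$ is the pairing of $z(\chi)$ with the $\chi^{-1}$-component of $d_n$. Let $\nu_n$ be the product of the cyclotomic factors of $\omega_n/(\ga-1)$ belonging to conductors $p^c$ with $c\not\equiv n\pmod 2$. By the previous paragraph, $P_n(z)=\nu_nQ_n(z)$ for a unique $Q_n(z)$ modulo $\omega_n/\nu_n$. As $\nu_{n+2}\equiv p\nu_n\pmod{\omega_n}$, the trace relation gives $Q_{n+2}\equiv-Q_nB$ modulo $\omega_n/\nu_n$. The maps $Q_n(-B)^{-\lfloor n/2\rfloor}$ are thus compatible in $n$, and also in $k$. Their limit is the required map.
\end{proof}

We say that $A$ is \emph{potentially ordinary} if over some finite extension it has semistable reduction with ordinary abelian part.

\begin{proposition}\label{balanced}
The sign $s$ is balanced in each of the following cases:
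\begin{itemize}
\item[$(a)$] $K_\infty/K$ is unramified;
\item[$(b)$] $A$ is potentially ordinary;
\item[$(c)$] $s\ne0$, $K_\infty/\Qp$ is abelian, and $A$ is the base change of a variety of Kobayashi type.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $K$ is $p$-adic and $\Ga=\Ga_K$, and in (b) and (c) that $I\ne1$.

(a) Norm maps on formal groups are surjective in unramified extensions. So the image of $L^s$ spans the $m$-dimensional space $H^1_f(K,V)$. Since $H$ is free at the augmentation ideal, $L^s$ has rank at least $m$.

(b) Let $V^+\subset V$ be the $g$-dimensional subrepresentation on which an open subgroup of inertia acts by the cyclotomic character, and put $\T^+=(T\cap V^+)\ot\La$. For every $K'$, the group $H^1(K',V^+)=H^1_g(K',V^+)$ maps into $H^1_g(K',V)$, which is the Kummer image \cite[3.8, 3.11]{BK}. Thus $H^1(K,\T^+)$ maps into $L^s$. It has rank at least $m$ by the Euler characteristic formula. The map is injective, because $H^0(K,\T/\T^+)=0$ when $\Ga_K$ is infinite.

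(c) Let $G=\Gal(K_\infty/\Qp)$. The group $I$ is torsion-free and open in the inertia group of $G$. So $I\cong\Zp$, and $I$ contains some $\tau=\ga^{p^a}\ne1$. For characters $\chi$ of $G$ with $\chi(\tau)\ne1$, the conductor exponent differs from $j(\chi|_\Ga)$ by a constant. Proposition \ref{Coleman}(a) therefore gives $(\tau-1)\ker\Col^\delta\subseteq L^s$ for a suitable $\delta$. The kernel has rank at least $m$, since $\Zp[[G]]^g$ has $\La$-rank $m$.
\end{proof}

\section{Signed Selmer groups}\label{Selmer}

From now on $A$ is an abelian variety over $F$. The prime $p$ and the extension $F_\infty$ are arbitrary. Fix $\s=(s_v)_{v\mid p}$ with $s_v\in\{+,-,0\}$, and put $s_v=0$ for $v\nmid p$. Let $\Si$ be a finite set of primes containing those above $p$, the bad primes and the archimedean primes. Let $F_n$ be the fixed field of $\Ga^{p^n}$, and $G_\Si(F_n)$ the Galois group of its maximal extension unramified outside $\Si$. Section \ref{local} applies at each finite $v\in\Si$. We write $\Ga_v$, $H_v$ and $L_v$ for the resulting $\Ga_K$, $H$ and $L^{s_v}$.

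\begin{defn}
The signed Selmer group $\Sel^{\s}(A/F_n)$ is the kernel of
\[ H^1(G_\Si(F_n),A[p^\infty])\lra\bigoplus_{v\in\Si}\bigoplus_{w\mid v}\frac{H^1(F_{n,w},A[p^\infty])}{A^{s_v}(F_{n,w})\ot\Qp/\Zp}, \]
where the denominator is zero at archimedean primes. The Pontryagin dual of $\varinjlim_n\Sel^{\s}(A/F_n)$ is denoted by $X=X^{\s}(A/F_\infty)$.
\end{defn}

Under (S1)--(S3), with $s_v\ne0$ exactly at the supersingular primes, this is the module studied in \cite{AL}. Consider the following purely local hypothesis.
\begin{itemize}
\item[\textbf{(H)}] Every prime $v$ that ramifies in $F_\infty$ satisfies one of these two conditions.

(H1) $A$ is potentially ordinary at $v$.

(H2) $s_v\ne0$, the extension $F_{\infty,w}/\Qp$ is abelian for $w\mid v$, and $A_{/F_v}$ is the base change of a variety of Kobayashi type.
\end{itemize}

\begin{theorem}\label{main}
Suppose that {\rm(H)} holds, or that $X$ is a torsion $\La$-module. Then
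\[ X_\tor\sim X_\tor^\iota. \]
More generally, this holds whenever every $s_v$ is balanced.
\end{theorem}

Since $X$ and $X^\iota$ have the same rank, the conclusion says that they are isomorphic at every height one prime.

\begin{theorem}\label{sign}
Suppose that $X$ is torsion, with characteristic element $f$. At each $v$ for which $\Ga_v$ has rank at least two, assume that either $A$ has potentially good ordinary reduction, or $A$ is an elliptic curve, {\rm(H2)} holds and $F_v/\Qp$ is unramified. Let $r$ be the $\Zp$-corank of $\Sel_{p^\infty}(A/F)$. Then $f^\iota/f$ is a unit with augmentation $(-1)^r$. If $p$ is odd, $f$ can be chosen so that
\[ f^\iota=(-1)^rf. \]
\end{theorem}

The local assumption here is empty when $d=1$. The $p$-parity conjecture identifies $(-1)^r$ with the root number of $A/F$. Under (S1)--(S3), the field $F_{\infty,w}$ at a supersingular prime is an unramified extension of $\Qp^\cyc$, and so is abelian over $\Qp$. This gives the following.

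\begin{corollary}
Let $p$ be odd, assume {\rm(S1)--(S3)}, and choose any signs at the supersingular primes. Then $X^{\s}(E/F_\infty)_\tor\sim X^{\s}(E/F_\infty)_\tor^\iota$. If $X^{\s}(E/F_\infty)$ is torsion, it has a characteristic element $f$ with $f^\iota=(-1)^rf$.
\end{corollary}

\section{Proofs of the main theorems}\label{proofs}

\subsection{First reduction}\label{reduction}

Finitely generated torsion $\La$-modules are pseudo-isomorphic if and only if they are isomorphic at every height one prime $\p$. Since $(\La/\p^a)^\iota\cong\La/(\p^\iota)^a$, there is nothing to prove at a prime with $\p=\p^\iota$. This includes $\p=(p)$. For $\p\ne\p^\iota$, let $R_\p$ be the localization of $\La$ at the complement of $\p\cup\p^\iota$. It is a principal ideal domain with an involution, and $p$ is invertible in it. For Theorem \ref{main} it suffices to show that $(X\ot R_\p)_\tor$ is isomorphic to its $\iota$-twist for every such $\p$.

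\subsection{Selmer complexes}\label{complexes}

This subsection is a variant of \cite[Chapter 6]{Nek}. We give the proofs because we need local conditions which are neither defined over $\La$ nor given prime by prime.

Here $\T$ may be any finite free $\La$-module with a continuous action of $G_\Si=G_\Si(F)$ and an equivariant skew-Hermitian pairing into $\La(1)$ that is perfect after inverting $p$. We also allow $\iota$ to be replaced by the identity. Let $R$ be a regular semilocal domain, flat over $\La[1/p]$, with a compatible involution. Using continuous cochains, put
\[ C=C^\bullet(G_\Si,\T)\ot R,\qquad C_\Si=\bigoplus_{v\in\Si,\ v\nmid\infty}C^\bullet(F_v,\T)\ot R, \]
and $C_c=\Cone(C\to C_\Si)[-1]$. Assume $H^0(C_\Si)=0$, and write $H=H^1(C_\Si)$. Nekov\'a\v{r}'s duality theorems \cite[5.2.6, 5.4.5]{Nek} state that these complexes have bounded, finitely generated cohomology, and that cup product gives isomorphisms
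\begin{equation}\label{duality}
C_\Si\cong\RHom_R(C_\Si,R)^\iota[-2],\qquad C_c\cong\RHom_R(C,R)^\iota[-3].
\end{equation}
If $p=2$ and $F$ has a real prime, one applies global duality over $F(\sqrt{-1})$ and takes Galois invariants. This is harmless because $2\in R^\times$.

For a submodule $L\subseteq H$, let $U_L\subseteq C_\Si$ consist of all $0$-cochains and the $1$-cocycles with class in $L$. Thus $U_L\cong L[-1]$. Writing $\bar x$ for the restriction of $x$, define the Selmer complex $S_L$ by
\[ S_L^i=C^i\oplus U_L^i\oplus C_\Si^{i-1},\qquad d(x,u,y)=(dx,\,du,\,\bar x-u-dy). \]
Put $X_L=H^2(S_L)=\coker(L\to H^2(C_c))$. Let $N$ be the image of $H^1(C)$ in $H$. It is isotropic by the reciprocity law, and there is an exact sequence
\begin{equation}\label{PT}
0\lra H/(N+L)\lra X_L\lra\ker\big(H^2(C)\to H^2(C_\Si)\big)\lra0.
\end{equation}

\begin{proposition}\label{selfdual}
Let $L,L'\subseteq H$ be each other's orthogonal complements. Suppose that $R$ is a principal ideal domain, or that $H^2(C_\Si)=0$ and $H/L'$ is free. Then there is a pairing which induces an isomorphism
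\[ S_L\cong\RHom_R(S_{L'},R)^\iota[-3]. \]
If $L=L'$, the pairing is graded skew-Hermitian in the derived category.
\end{proposition}

\begin{proof}
Let $D$ be the quotient of $\bigoplus_vC^\bullet(F_v,\La(1))\ot R$ by the cochains of degree at most one and the $2$-cocycles whose invariants sum to zero. Put $Z=\Cone(C^\bullet(G_\Si,\La(1))\ot R\to D)[-1]$. By the reciprocity law, $H^3(Z)=R$ and $H^i(Z)=0$ for $i>3$. This gives a morphism $Z\to R[-3]$.

For $\xi=(x,u,y)\in S_L^i$, $\xi'=(x',u',y')\in S_{L'}^j$ and $\rho\in\Q$, put
\[ \xi\cup_\rho\xi'=\Big(x\cup x',\ y\cup\big(\rho\bar x'+(1-\rho)u'\big)+(-1)^i\big((1-\rho)\bar x+\rho u\big)\cup y'\Big)\in Z. \]
This is a chain map, because $u\cup u'=0$ in $D$. Different values of $\rho$ give homotopic maps, the homotopy being a multiple of $(0,(-1)^iy\cup y')$.

Let $S'\subseteq S_{L'}$ be the subcomplex where $x'=0$, so that $S'\cong(C_\Si/U_{L'})[-1]$ and $S_{L'}/S'=C$. Regard $C_c$ as the subcomplex of $S_L$ where $u=0$, with quotient $U_L$. The product $\cup_1$ vanishes on $C_c\times S'$. It induces the global pairing on $C_c\times C$ and the local pairing on $U_L\times S'$. By \eqref{duality} it remains to show that
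\[ U_L\lra\RHom_R(C_\Si/U_{L'},R)^\iota[-2] \]
is an isomorphism. By local duality, the target has no cohomology below degree one, and its $H^1$ is the kernel $L$ of $H\to\Hom_R(L',R)^\iota$. Under either hypothesis it has no cohomology above degree one, since $H/L'$ is free. This proves the first claim.

Cochain complexes carry a transposition $\mathcal{T}$, functorially homotopic to the identity, which reverses cup products \cite[3.4.5]{Nek}. For our pairing this means
$\mathcal{T}(a\cup b)=-(-1)^{ij}(\mathcal{T}b\cup\mathcal{T}a)^\iota$ in degrees $i$ and $j$. Both $\mathcal{T}$ and the homotopy preserve $U_L$ and pass to $D$, so they act on $S_L$ and $Z$. The displayed formula shows that $\cup_{1/2}$ satisfies the same identity, which is the second claim.
\end{proof}

If $R$ is a principal ideal domain, the universal coefficient theorem now gives
\begin{equation}\label{torsion}
(X_L)_\tor\cong\Ext^1_R(X_{L'},R)^\iota\cong(X_{L'})_\tor^\iota.
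\end{equation}

\begin{corollary}\label{det}
In Proposition \ref{selfdual}, suppose that $L=L'$, that $R$ is local with maximal ideal $\m$, and that $\iota$ is trivial on $R/\m$. Suppose that $S_L$ is represented by $\partial:R^n\to R^n$ in degrees $1$ and $2$, with $\partial\equiv0\pmod\m$ and $h=\det\partial\ne0$. Then $h^\iota/h$ is a unit congruent to $(-1)^n$ modulo $\m$.
\end{corollary}

\begin{proof}
The pairing is given by sesquilinear forms $\beta$ and $\beta'$, in bidegrees $(1,2)$ and $(2,1)$, with $\beta(x,\partial y)=\beta'(\partial x,y)$. Homotopies do not change them modulo $\m$. So they are unimodular, and $\beta'(z,x)\equiv-\beta(x,z)\pmod\m$. Now take determinants.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{main}}

Take $\T=T_p(A^t)\ot\La$ and $L=\bigoplus_vL_v\ot R$. By Poitou--Tate duality, $H^2(C_c)$ is the Pontryagin dual of $H^1(G_\Si(F_\infty),A[p^\infty])$ tensored with $R$, and $H\to H^2(C_c)$ is dual to localization. Since $L_v$ is the annihilator of the local condition at $v$, and archimedean primes contribute only $2$-torsion, we have
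\[ X\ot R=X_L \]
for every $R$ as in Subsection \ref{complexes}.

If (H) holds, every $s_v$ is balanced by Proposition \ref{balanced}. If $X$ is torsion, then $N+L$ has full rank in $H$ by \eqref{PT}. As $N$ and all the $L_v$ are isotropic, every $s_v$ is again balanced.

Suppose then that every $s_v$ is balanced, and take $R=R_\p$ with $\p\ne\p^\iota$. By Lemma \ref{soft}, $L$ is isotropic and $H/L$ is torsion-free. Since $L$ has half the rank of $H$, it is its own orthogonal complement. The theorem follows from \eqref{torsion} and Subsection \ref{reduction}. \qed

\subsection{The sign}

Let $\Bbbk$ be a sufficiently large finite extension of $\Qp$, and let $R$ be the completion of $\La\ot\Bbbk$ at the augmentation ideal. It is flat over $\La$. Taking logarithms of a basis of $\Ga$, we have $R=\Bbbk[[t_1,\dots,t_d]]$ with $t_i^\iota=-t_i$. Let $\m$ be its maximal ideal, and write $\ord$ for the order of a power series. If $a^\iota/a$ is a unit, its constant term is $(-1)^{\ord a}$.

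The modules $L_v\ot R$ need not be direct summands, so Corollary \ref{det} does not apply to them directly. We compare them with direct summands by means of an invariant.

Let $H$ be a free $R$-module of rank $2m$ with a unimodular Hermitian form, and identify $\bigwedge^{2m}H$ with $R$. Call a submodule $L$ \emph{Lagrangian} if it is isotropic of rank $m$. The image of $\bigwedge^mL$ in $\bigwedge^mH$ is then $\mathfrak{a}w$, where $\mathfrak{a}$ is an ideal and $w$ has coprime coordinates. Let $c$ be the greatest common divisor of $\mathfrak{a}$. It is a characteristic element of $(H/L)_\tor$. The linear forms $\xi\mapsto\xi\wedge w$ and $\xi\mapsto\langle\xi,w\rangle$ on $\bigwedge^mH$ both have coprime coefficients, and both factor through the rank one module $\bigwedge^m(H/L)$. So $\xi\wedge w=u\langle\xi,w\rangle$ for a unit $u$. Put
\[ \eps(L)=(-1)^{\ord c}\,u(0). \]
This does not depend on the choice of $w$. Ratios $\eps(L)/\eps(L')$ are multiplicative in orthogonal direct sums.

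\begin{lemma}\label{epsilon}
Let $L$ and $L'$ be Lagrangian.

$(a)$ If $H/(L+L')$ is torsion, with characteristic element $h$, then $(-1)^{\ord h}=(-1)^m\eps(L)/\eps(L')$.

$(b)$ If $L$ and $L'$ are direct summands, with reductions $\bar L$ and $\bar L'$ modulo $\m$, then $\eps(L)/\eps(L')=(-1)^{\dim\bar L/(\bar L\cap\bar L')}$.
\end{lemma}

\begin{proof}
(a) Localizing at height one primes shows that we may take $h=cc'\,w\wedge w'$. With $a=\langle w,w'\rangle$, we have $w\wedge w'=u'a$ and $w'\wedge w=ua^\iota$. Hence $ua^\iota=(-1)^mu'a$, which gives the claim.

(b) Here $\eps(L)$ and $\eps(L')$ can be computed in the quadratic space $H/\m H$. This space is the orthogonal sum of a part in which $\bar L$ and $\bar L'$ coincide and a part in which they are complementary. Apply the calculation of (a) to the second part.
\end{proof}

We return to the situation of Theorem \ref{sign}. All $s_v$ are balanced, so $L_v\ot R$ is Lagrangian in the free module $H_v\ot R$. A unimodular Hermitian form over $R$ has a constant Gram matrix in a suitable basis, as one sees by extracting a square root in $1+\mathrm{M}_{2m}(\m)$. So $H^1_f(F_v,V)\ot\Bbbk$ lifts to a Lagrangian summand $M_v$ which has a Lagrangian complement. By Lemma \ref{epsilon}(b), $\eps(M_v)$ does not depend on the lift.

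\begin{lemma}\label{localsign}
Under the hypotheses of Theorem \ref{sign}, $\eps(L_v\ot R)=\eps(M_v)$ for every $v$.
\end{lemma}

\begin{proof}
We may assume $v\mid p$. The ring $R$ is a power series ring over its analogue for $\Ga_v$, so we may also assume $\Ga=\Ga_v$. Write $K=F_v$. If $\Ga_v=1$, the two modules coincide.

\emph{Suppose that $\Ga_v\cong\Zp$.} Let $L'$ be the saturation of $L_v$ in $H_v$. If $z\in L'$, then $z(\chi)\in H^1_f(\chi)$ for all but finitely many $\chi\in\Xi^{s_v}$. The nontrivial exceptions are killed by an element of $\La$ which is a unit in $R$. Hence $L_v\ot R$ consists of the elements of the summand $L'\ot R$ whose reduction lies in $\bar M_v$. So $\ord c=\dim\bar L'/(\bar L'\cap\bar M_v)$, and Lemma \ref{epsilon}(b) gives the claim.

\emph{Suppose that $A$ has potentially good ordinary reduction.} The Weil bounds give $H^2(K,V^+)=H^0(K,V/V^+)=0$. So $H^1(K,\T^+)\ot R$ surjects onto $H^1(K,V^+)\ot\Bbbk=\bar M_v$. Its image in $H_v\ot R$ lies in $L_v\ot R$, which is therefore a summand lifting $\bar M_v$.

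\emph{In the remaining case}, $A$ is an elliptic curve satisfying (H2), $K/\Qp$ is unramified and $\Ga_v\cong\Zp^2$. Then $I$ is the whole inertia group of $G=\Gal(K_\infty/\Qp)$, and is generated by $\ga$. Let $L'=\ker\Col^\delta$, with $\delta$ as in the proof of Proposition \ref{balanced}. By Proposition \ref{Coleman}, an element of $L'$ satisfies all the conditions defining $L_v$, except possibly at the two unramified characters of $G$ with $\chi(\si)^2=-1$. So $L'/(L'\cap L_v)$ is finitely generated over $\Zp$, hence pseudo-null. Since $L'$ is saturated of rank at least $m$, it contains $L_v$ and is Lagrangian, and $\eps(L_v\ot R)=\eps(L'\ot R)$.

The map $\Ga_v\to1+\m$ extends uniquely to a homomorphism $\kappa:G\to1+\m$. We obtain a decomposition $H_v\ot R=\bigoplus_\psi H_\psi$ over the characters $\psi$ of $\Gal(K/\Qp)$, where $G$ acts on $H_\psi$ by $\psi\kappa$. Each $H_\psi$ is free of rank two. The form is $G$-invariant, so $H_\psi$ pairs only with $H_{\psi^{-1}}$. Correspondingly $L'\ot R=\bigoplus L'_\psi$, where $L'_\psi$ is the kernel of a linear form on $H_\psi$. By a count of ranks, each $L'_\psi$ has rank one.

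If $\psi^2=1$, Proposition \ref{Coleman}(b) shows that $L'_\psi$ is a summand lifting $H^1_f(\psi)$. If $\psi^2\ne1$, choose a basis $e_1,e_2$ of $H_\psi$ and the dual basis $e_1',e_2'$ of $H_{\psi^{-1}}$. Any Lagrangian which is the sum of a saturated line in $H_\psi$ and one in $H_{\psi^{-1}}$ has $c=1$ and
\[ w=(ae_1+be_2)\wedge(b^\iota e_1'-a^\iota e_2') \]
with $a,b$ coprime. Testing on $\xi=e_2\wedge e_1'$ or $\xi=e_1\wedge e_2'$ gives $u=-1$ with respect to $e_1\wedge e_2\wedge e_1'\wedge e_2'$, for all $a$ and $b$. This applies both to $L'_\psi\oplus L'_{\psi^{-1}}$ and to a lift of $H^1_f(\psi)\oplus H^1_f(\psi^{-1})$. The lemma follows by multiplicativity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
By Theorem \ref{main}, $f^\iota/f$ is a unit. We must show that $\ord f\equiv r\pmod2$. Use the notation of Subsection \ref{complexes}, with $L=\bigoplus L_v\ot R$. We have $H^2(C_\Si)=0$. By \eqref{PT}, $N$ is Lagrangian and $H^2(C)$ is torsion.

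Split $H$ as the sum of $\bigoplus M_v$ and a Lagrangian complement. The graph of a skew-Hermitian matrix with entries in $\m$ is a Lagrangian summand with the same reduction as $\bigoplus M_v$. These matrices form an additive group which spans all matrices over the fraction field of $R$, so they are Zariski dense. Hence one of the graphs, say $M$, satisfies $M\cap N=0$.

By \eqref{PT}, $X_M$ is torsion, and by Proposition \ref{selfdual} so is $H^1(S_M)$. The triangle $S_M\to C\to(H/M)[-1]$ shows that $S_M\ot^{\mathbf L}\Bbbk$ has cohomology only in degrees $1$ and $2$. Its $H^1$ is the Bloch--Kato Selmer group $H^1_f(F,V)\ot\Bbbk$, which has dimension $r$. So Corollary \ref{det} applies with $n=r$, and a characteristic element $h$ of $X_M$ has $\ord h\equiv r\pmod 2$. Comparing \eqref{PT} for $L$ and for $M$, and using Lemmas \ref{epsilon} and \ref{localsign}, we find
\[ (-1)^{\ord f-\ord h}=\frac{\eps(M)}{\eps(L)}=\prod_v\frac{\eps(M_v)}{\eps(L_v\ot R)}=1. \]

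Finally, let $p$ be odd. The unit $(-1)^rf^\iota/f$ has a unique square root $a\in\La$ with augmentation $1$, and uniqueness gives $a^\iota=a^{-1}$. Then $(af)^\iota=(-1)^raf$.
\end{proof}

\section{An example}\label{example}

One might hope that $X_\tor\sim X_\tor^\iota$ holds for all $A$, $F_\infty$ and $\s$. This is false. Let $p=3$ and $F=\Q(\sqrt{-2})$, and let $F_\infty$ be the anticyclotomic $\Z_3$-extension. Let $v,\bar v$ be the primes above $3$. The curve
\[ E:\ y^2=x^3-26x+496 \]
has discriminant $-2^9\cdot59^3$ and $a_3=0$.

\begin{proposition}\label{counter}
If $s_v=\pm$ and $s_{\bar v}=0$, the characteristic ideal of $X^{\s}(E/F_\infty)_\tor$ is not stable under $\iota$.
\end{proposition}

\begin{proof}
We compare $E$ with a congruent curve, in the manner of Greenberg and Vatsal \cite{GV}. Let $\Si$ consist of the primes above $2$, $3$, $59$ and $\infty$.

\emph{Step 1: numerical facts.} Put $\Phi=y^2z-x^3+8xz^2$ and $\Psi=3xy^2-24x^2z-64z^3$, so that $8\Psi$ is the Hessian of $\Phi$. The cubic $\Phi+\Psi/4=0$ is isomorphic to $E$. So $E$ and $E_0:y^2=x^3-8x$ have isomorphic $3$-torsion; compare \cite{RS}. Over $F$, the curve $E_0$ is isomorphic to its twist $E_1:y^2=x^3-2x$. These two curves have conductor $256$, ranks $0$ and $1$, and trivial Tate--Shafarevich groups \cite{Cr,Mil}. Thus $\Sel_3(E_1/F)$ has order $3$.

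The point $P=(-1,1)$ is nonzero in $E_1(\Q_3)/3$, because $2P+(0,0)$ has $x$-coordinate $-8/9$. In particular it generates $\Sel_3(E_1/F)$. It is also nonzero in $E_1(\mathbb{F}_{59})/3$. Indeed $|E_1(\mathbb{F}_{59})|=60$, and $20P\ne0$ there, since $x(4P)=26$ and $x(16P)=41$.

The field $F$ has class number one, and $v,\bar v$ are totally ramified in $F_\infty$. The two primes $\lambda=(3\pm5\sqrt{-2})$ above $59$ are inert in $F_\infty$, since the quotient of their generators is $5^{\pm1}$ modulo $v^2$. At these primes $E[3]$ is unramified with Frobenius eigenvalues $\pm1$, so $H^1(F_{\infty,\lambda},E[3])$ has order $3$. The curve $E$ is split multiplicative at $\lambda$, and $E(F_{n,\lambda})[3^\infty]$ has order $3$ for all $n$. Its inverse limit under norms, which is $H_\lambda$, is therefore zero. At the prime above $2$, the curve $E_1$ has bad reduction, and inertia acts on $E_1[3]$ through a nontrivial $2$-subgroup of $\mathrm{SL}_2(\mathbb{F}_3)$. This subgroup contains $-1$, so all local cohomology at that prime vanishes. Finally, $H_v$ and $H_{\bar v}$ are free of rank two, as $E(\Q_3)[3]=0$.

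\emph{Step 2: an auxiliary module.} Put
\[ S=\Cone\Big(C^\bullet(G_\Si,\T)\to\bigoplus_{w\in\Si\setminus\{\bar v,\infty\}}C^\bullet(F_w,\T)\Big)[-1],\qquad Y=H^2(S). \]
For $R$ as in Subsection \ref{complexes}, we have $Y\ot R=X_{H_{\bar v}\ot R}$. We claim that $Y\cong\Z_3^2$.

The group $Y/3Y$ is dual to $\mathcal{S}(F_\infty)$, where $\mathcal{S}(F')$ consists of the classes in $H^1(G_\Si(F'),E[3])$ that are trivial at $\bar v$. The Greenberg--Wiles formula gives $|\mathcal{S}(F)|\ge9\cdot3\cdot3/9=9$, the factors coming from $v$, the two primes $\lambda$, and $\infty$. Also $\mathcal{S}(F)$ injects into $\mathcal{S}(F_\infty)$. Suppose that $\mathcal{S}(F_\infty)\to\bigoplus_\lambda H^1(F_{\infty,\lambda},E[3])$ has a nonzero kernel. Taking $\Ga$-invariants, we obtain a nonzero $x\in\mathcal{S}(F)$ which is unramified above $59$. The reciprocity law for $x$ and $P$ shows that $x$ lies in the Kummer image of $E_1$ at $v$. So $x$ is a multiple of $P$ which is trivial at $\bar v$, a contradiction. Hence $|Y/3Y|=9$.

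The derived reduction of $S$ modulo the maximal ideal of $\La$ has cohomology only in degrees $1$ and $2$, and has Euler characteristic zero. So $S$ is represented by a square matrix over $\La$. Its cokernel $Y$ is torsion, and therefore has no nonzero finite submodule. This proves the claim.

\emph{Step 3: a generator $\ga_0$ of $\Ga$ acts on $Y$ by a scalar $u\ne1$.} Since $\Gal(F_\infty/\Q)$ is dihedral, $\mathrm{Ind}_F^{\Q}\T=T\ot\mathrm{Ind}_F^{\Q}\La$ has a perfect alternating $\La$-bilinear pairing into $\La(1)$. For this pairing $H_v$ and $H_{\bar v}$ are isotropic. Let $\q$ be a height one prime in the support of $Y$. Apply Corollary \ref{det} over $\Q$, with the trivial involution, $R=\La_\q$ and $L=H_{\bar v}\ot R$. By Shapiro's lemma, it shows that the minimal number of generators of $Y_\q$ is even. Since $Y\cong\Z_3^2$, it follows that $\q=(\ga_0-u)$ with $u\in1+3\Z_3$, and that $\q$ kills $Y$.

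Suppose that $u=1$. Specializing $S$ at the trivial character, we obtain a two-dimensional space of classes in $H^1(G_\Si,V)$ which are trivial at $v$. The point $(-9,1)\in E(\Q)$ has infinite order, because its double is not integral. By the reciprocity law against this point, our classes lie in $H^1_f$ at $\bar v$. Together with the point they give $\dim\Sel_3(E/F)\ge3$. On the other hand, the Kummer images of $E$ and $E_1$ above $3$ agree, both being the flat classes. So $\Sel_3(E/F)$ lies in the group obtained from $\Sel_3(E_1/F)$ by dropping the conditions above $59$. Each of these two conditions has codimension one, and reciprocity against $P$ imposes a nontrivial relation. The larger group thus has dimension at most $2$, a contradiction.

\emph{Step 4: conclusion.} We have $\q\ne\q^\iota$. Take $R=R_\q$, with its usual involution. A supersingular curve has no universal norms in a ramified $\Zp$-extension \cite[\S4]{CG}, so $L_{\bar v}=0$. By Lemma \ref{soft} and Proposition \ref{balanced}, the modules $L=L_v\ot R$ and $L'=(L_v\oplus H_{\bar v})\ot R$ are each other's orthogonal complements, and $L$ is cyclic. So $X_{L'}$ is a quotient of $Y\ot R\cong(R/\q)^2$ by a cyclic submodule. It is nonzero and supported only at $\q$. By \eqref{torsion}, the support of $X_\tor$ contains $\q^\iota$ but not $\q$.
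\end{proof}

\begin{remark}
In this example (H) fails only because $s_{\bar v}=0$. We have not decided whether $X_\tor\sim X_\tor^\iota$ holds when every non-ordinary prime carries a sign but one of the signs is not balanced. By the results above, that can happen only if (H) fails and $X$ has positive rank.
\end{remark}

\end{document}
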